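\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_{p}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf On the coefficients of surjectivity of quotients of manifolds by finite groups}
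\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$ acting on a closed oriented manifold $X$ and preserving the orientation, we describe in every degree the cokernel of the push-forward from $H^*(X,\Z)$ to the torsion-free part of $H^*(X/G,\Z)$. Above the dimension of the non-free locus, it is dual to the obstruction to lifting invariant classes to equivariant cohomology. For groups of prime order, we extend Menet's vanishing theorem to its optimal range, without any of its geometric hypotheses, and we give a formula for the torsion of the quotient. As an application, we determine the integral cohomology of the quotient of the Hilbert scheme of $n$ points on a K3 surface by a natural symplectic automorphism of prime order, for all $n$.
\end{abstract}

\centerline{\small{AMS Classification 2020: 55N10, 55N91, 57S17, 14C05, 14J42}}

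\section{Introduction}

Let a finite group $G$ act on a manifold $X$, let $\pi:X\rightarrow X/G$ be the quotient map and put $\sigma=\sum_{g\in G}g$. Coefficients are integral unless otherwise indicated, and the subscript $f$ denotes the quotient by the torsion subgroup. The push-forward $\pi_*:H^*(X)\rightarrow H^*(X/G)$ of Smith \cite{Smith} satisfies $\pi_*\pi^*=|G|$ and $\pi^*\pi_*=\sigma$. Hence it accounts for the lattice $H^k_f(X/G)$ up to the finite group
$$A^k(X):=\Coker\left(\pi_*:H^k(X)\rightarrow H^k_f(X/G)\right).$$
When $G$ has prime order $p$, we have $A^k(X)\simeq(\Z/p\Z)^{\alpha_k(X)}$, where $\alpha_k(X)$ is the \emph{coefficient of surjectivity} introduced by Menet in \cite{M18}.

The main theorem of \cite{M18} concerns a compact K\"ahler manifold of complex dimension $n$ whose fixed locus $F=\Fix G$ has codimension $c$. It gives $\alpha_k(X)=0$ for $2n-2c+1\leq k\leq 2c-1$ under the following assumptions: $p\leq19$; the groups $H^*(X)$ and $H^*(F)$ have no $p$-torsion; the spectral sequence of equivariant cohomology over $\F$ degenerates at the second page; the fixed points are simple, meaning that $G$ acts by scalars on the normal spaces to $F$; and $c\geq\frac n2+1$. In \cite{M22}, Menet removed the bound on $p$. By means of toric resolutions, he also treated compact complex manifolds with \emph{isolated} fixed points of any type. Under the same torsion and degeneration assumptions, he proved for them that $\alpha_k(X)=0$ for $k\geq1$ and that $H^{2j}(X/G)$ has no $p$-torsion, and he computed the $p$-torsion of the sum $H^{2j+1}(X/G)\oplus H^{2n-2j+1}(X/G)$.

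Our first result allows any fixed locus and covers all degrees. We write $h^j(F)=\dim H^j(F,\F)$, and we use the Boissi\`ere--Nieper-Wisskirchen--Sarti invariants in the form (see \cite[Proposition 4.1]{M18})
$$\ell_+^j(X)=\dim_{\F}H^2(G,H^j(X)),\qquad \ell_-^j(X)=\dim_{\F}H^1(G,H^j(X)).$$
A \emph{finite $G$-space} is a $G$-CW complex which is $G$-homotopy equivalent to a finite one, for instance a compact manifold with a smooth action. Dimensions of spaces are real unless otherwise stated.

\begin{thm}\label{MainPrime}
Let $G$ be a group of prime order $p$ and let $X$ be a finite $G$-space with fixed locus $F$. Assume that $H^*(X)$ is $p$-torsion-free and that the spectral sequence of equivariant cohomology, with coefficients in $\F$ or in $\Z$, degenerates at the second page. Then, for all $k\geq0$:
\begin{itemize}
\item[(i)] $\alpha_k(X)$ is the dimension of the image of the restriction $H^k(X/G)\rightarrow H^k(F,\F)$. In particular,
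$$\alpha_k(X)=0\quad\text{for all}\quad k>\dim F.$$
\item[(ii)] The $p$-primary torsion of $H^{k+1}(X/G)$ is an $\F$-vector space of dimension
$$\alpha_k(X)+\sum_{i\geq1}h^{k-2i}(F)-\sum_{i\geq0}\left(\ell_+^{k-2i}(X)+\ell_-^{k-2i-1}(X)\right).$$
\end{itemize}
\end{thm}

In the setting of \cite{M18}, we obtain the vanishing for every $k\geq 2n-2c+1$, and this range is optimal (Example \ref{ExRange}). No complex structure is needed, and nothing is assumed on the local action, on the codimension of $F$ or on its torsion. When $F$ is finite, (ii) separates the two torsion groups whose sum was found in \cite{M22}. For $k\leq\dim F$, Proposition \ref{FourTerms} computes $\alpha_k(X)$ from the equivariant restriction map to $F$. In these degrees, it is not determined by the $\Z[G]$-module $H^*(X)$ and the space $F$ (Example \ref{ExLow}).

The vanishing is false without the degeneration hypothesis, even for projective manifolds satisfying all the other assumptions of \cite{M18} (Example \ref{ExDeg}). Our second result measures this failure exactly. It requires no assumption on the order of the group, on the torsion or on the spectral sequence. Let $\Sigma\subset X$ be the set of points with non-trivial stabilizer, and consider the composition
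$$\theta:H^k(X/G)\rightarrow H^k(\Sigma/G)\rightarrow H^k_G(\Sigma)\rightarrow\widehat{H}^k_G(\Sigma),$$
where $\widehat{H}^*_G$ is equivariant Tate cohomology (see Section \ref{Tate}). We set
$$R^k(X):=\frac{\Image\theta}{\theta(\tors H^k(X/G))},\qquad O^j(X):=\Coker\left(H^j_G(X)\rightarrow H^j_f(X)^G\right).$$

\begin{thm}\label{MainGeneral}
Let $G$ be a finite group acting smoothly on a closed oriented manifold $X$ of dimension $N$ and preserving the orientation. For every $k$, there is an exact sequence
$$0\longrightarrow\Hom\left(O^{N-k}(X),\Q/\Z\right)\longrightarrow A^k(X)\longrightarrow R^k(X)\longrightarrow0.$$
Moreover:
\begin{itemize}
\item[(i)] If $k>\dim\Sigma$, then $R^k(X)=0$. In this range, $\pi_*:H^k(X)\rightarrow H^k_f(X/G)$ is therefore surjective if and only if every class of $H^{N-k}_f(X)^G$ lifts to $H^{N-k}_G(X)$.
\item[(ii)] If $G$ has prime order $p$ and $H^k(X)$ is $p$-torsion-free, then
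$$\alpha_k(X)=\dim_{\F}O^{N-k}(X)+\dim_{\F}\Image\left(H^k(X/G)\rightarrow H^k(F,\F)\right).$$
\end{itemize}
\end{thm}

In particular, for any finite group, $A^k(X)$ vanishes for all $k>\dim\Sigma$ as soon as the integral spectral sequence degenerates and the torsion of $H^*(X)$ has order prime to $|G|$.

The motivating examples of \cite{M18} and \cite{M22} are quotients of hyperk\"ahler manifolds. Let $S$ be a K3 surface with a symplectic automorphism group $G$ of prime order $p$. The quotient $S^{[n]}/G$ was studied for $n=p=2$ in \cite{M15}, for $n=2$ and $p=3$ in \cite{M18}, and for $n<p$ with $p=5,7$ in \cite{M22}. When $n\geq p$, the fixed locus has components of dimension $4\lfloor n/p\rfloor$. We show that the coefficients of surjectivity vanish in all positive degrees nevertheless.

\begin{thm}\label{MainHilb}
Let $S$ be a projective K3 surface and $G$ a symplectic automorphism group of $S$ of prime order $p$. Let $n\geq1$, let $G$ act naturally on $X=S^{[n]}$, and let $F$ be the fixed locus in $X$. Then $\alpha_k(X)=0$ for all $k\geq1$. More precisely, $H^1(X/G)=0$ and, for all $j\geq1$:
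\begin{itemize}
\item[(i)] $H^{2j}(X/G)$ is torsion-free and equal to $\pi_*H^{2j}(X)$;
\item[(ii)] $H^{2j+1}(X/G)\simeq(\Z/p\Z)^{t_j}$, where $t_j=\sum_{i<j}b_{2i}(F)-\sum_{i\leq j}\ell_+^{2i}(X)$.
\end{itemize}
With $\eta=24/(p+1)$, the integers $\ell_+^{2i}$ are given by
\begin{equation}\label{Generating}
\sum_{n,i\geq0}\ell_+^{2i}(S^{[n]})\,z^iq^n=\prod_{m\geq1}\frac{1}{(1-z^{m-1}q^m)(1-z^{m+1}q^m)(1-z^mq^m)^{\eta-2}(1-z^{pm}q^{pm})^{\eta}}.
\end{equation}
\end{thm}

The Betti numbers of $F$ are known, since Kamenova, Mongardi and Oblomkov \cite{KMO} have enumerated its components, which are points or manifolds of $K3^{[m]}$-type. Statement (i) identifies the ring $H^{2*}(X/G)$ with the subring $\Z\oplus\sigma H^{>0}(X)$ of $H^*(X)$. It also gives the Beauville--Bogomolov lattice of $X/G$ in every dimension (Corollary \ref{BB}).

Unlike \cite{M18} and \cite{M22}, we do not resolve the singularities of $X/G$. We rely on classical tools of transformation groups. Equivariant Tate cohomology is due to Swan \cite{Swan}, and our comparison of orbits with invariants is a cochain version of the norm diagram of Greenlees and May \cite{GM}. The comparison of $X/G$ with the Borel construction relative to $F$ is taken from \cite[Chapter VII]{Bredon}; Adem, Duman and G\'omez \cite{ADG} used it to compute the cohomology of quotients of tori.

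\

Section \ref{Cochains} fixes the cochain models. Theorem \ref{MainPrime} is proved in Section \ref{SectionPrime}, where we also discuss its sharpness, and Theorem \ref{MainGeneral} is proved in Section \ref{SectionGeneral}. Section \ref{Applications} contains the applications.

\section{The $\Z[G]$-module structure of the cochain complex}\label{Cochains}
\subsection{Descending classes}

Smooth actions of finite groups admit equivariant triangulations \cite{Illman}. So does a projective variety with an automorphism of prime order, compatibly with given invariant subvarieties: one lifts a triangulation of the quotient \cite{Hironaka} adapted to the images of these subvarieties and of the fixed locus. In particular, invariant Zariski open subsets of such a variety are finite $G$-spaces. We always subdivide barycentrically. Then a simplex mapped to itself is fixed pointwise, and the vertices of each simplex are ordered compatibly with $G$.

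For a finite $G$-space $X$, the cellular complexes satisfy
$$C_*(X/G)=C_*(X)_G,\qquad C^*(X/G)=C^*(X)^G.$$
The map $\pi^*$ is induced by the inclusion of the invariant cochains, and $\pi_*$ is induced by $\sigma$. The same homology and cohomology are obtained from singular complexes, because the realization of the singular set of $X$ is $G$-homotopy equivalent to $X$.

\begin{defi}
A class of $H^k(X)$ \emph{descends} if it lies in $\pi^*H^k(X/G)$, that is, if it is represented by an invariant cocycle. It is a \emph{norm} if it lies in $\sigma H^k(X)$.
\end{defi}

Norms descend. Since $\pi^*$ is injective on $H^k_f(X/G)$, it induces an isomorphism
\begin{equation}\label{AasImage}
A^k(X)\simeq\Image\left(H^k(X/G)\rightarrow H^k_f(X)^G/\sigma H^k_f(X)\right).
\end{equation}
If the torsion of $H^k(X)$ has order prime to $|G|$, its Tate cohomology vanishes, so the target in (\ref{AasImage}) equals $H^k(X)^G/\sigma H^k(X)$.

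\subsection{Equivariant cohomology and Tate cohomology}\label{Tate}

We refer to \cite[Chapters VI and VII]{Brown} for the following facts. Let $P\rightarrow\Z$ be a resolution by finitely generated free $\Z[G]$-modules, with $P_0=\Z[G]$. For a bounded cochain complex $C$ of finitely generated $\Z[G]$-modules, there are natural maps
\begin{equation}\label{NormMap}
P\otimes_GC\longrightarrow C_G\stackrel{\sigma}{\longrightarrow}C^G\longrightarrow\Hom_G(P,C).
\end{equation}
All three are quasi-isomorphisms after tensoring with $\Q$. They are quasi-isomorphisms over $\Z$ when the terms of $C$ are free $\Z[G]$-modules.

Take $C=C^*(X)$ for a finite $G$-CW complex $X$. The last complex computes $H^*_G(X)=H^*(X_G)$, where $X_G=EG\times_GX$. The cone of the composition (\ref{NormMap}) computes $\widehat{H}^*_G(X)$. Since $C^*(X,\Sigma)$ has free terms, restriction is an isomorphism
\begin{equation}\label{TateLoc}
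\widehat{H}^*_G(X)\simeq\widehat{H}^*_G(\Sigma).
\end{equation}

Suppose that $G$ has prime order $p$, so that $\Sigma=F$, and take for $P$ the periodic resolution. Then $\Hom_G(P,C^*(F))$ is the tensor product of $C^*(F)$ with
$$\Z\stackrel{0}{\longrightarrow}\Z\stackrel{p}{\longrightarrow}\Z\stackrel{0}{\longrightarrow}\Z\stackrel{p}{\longrightarrow}\cdots,$$
and the Tate complex is obtained by extending this sequence periodically to the left. Hence
\begin{equation}\label{KunnethF}
H^k_G(F)=H^k(F)\oplus Q^k,\qquad Q^k:=\bigoplus_{i\geq1}H^{k-2i}(F,\F),\qquad\widehat{H}^k_G(F)=\bigoplus_{i\in\Z}H^{k-2i}(F,\F).
\end{equation}
Here the summand $H^k(F)$ is pulled back by $BG\times F\rightarrow F$, and $Q^k$ is the kernel of the restriction $H^k_G(F)\rightarrow H^k(F)$. The map $H^k(F)\rightarrow\widehat{H}^k_G(F)$ is the reduction modulo $p$ into the summand $i=0$.

\section{Proof of Theorem \ref{MainPrime} and outcomes}\label{SectionPrime}

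In Sections \ref{Degeneration} and \ref{ProofPrime}, the pair $(X,G)$ satisfies the hypotheses of Theorem \ref{MainPrime}. We may assume that $X$ is a finite $G$-CW complex.

\subsection{Consequences of the degeneration}\label{Degeneration}

\begin{lemme}\label{FpToZ}
The integral spectral sequence $E_2^{r,s}=H^r(G,H^s(X))\Rightarrow H^{r+s}_G(X)$ degenerates at the second page.
\end{lemme}
\begin{proof}
Suppose that the spectral sequence over $\F$ degenerates. Since there is no $p$-torsion, the sequence
$$0\rightarrow H^s(X)\stackrel{p}{\rightarrow}H^s(X)\rightarrow H^s(X,\F)\rightarrow0$$
is exact. For $r\geq1$, the group $H^r(G,H^s(X))$ is killed by $p$, so it injects into $H^r(G,H^s(X,\F))$. The first non-zero integral differential would have its target in a column $r\geq2$, and would therefore remain non-zero modulo $p$.
\end{proof}

Let $t$ be a generator of $H^2(G,\Z)\simeq\Z/p\Z$, and set $T^k:=\Ker\left(H^k_G(X)\rightarrow H^k(X)\right)$. As $G$ acts freely outside $F$, we have \cite[Proposition VII.1.1]{Bredon}
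\begin{equation}\label{Relative}
H^*(X/G,F)\simeq H^*_G(X,F).
\end{equation}

\begin{lemme}\label{Key}
Let $x\in H^k_G(X)$ be such that $tx$ restricts to zero in $H^{k+2}_G(F)$. Then the image of $x$ in $H^k(X)$ is a norm. If moreover $x\in T^k$, then $x=0$.
\end{lemme}
\begin{proof}
The class $tx$ comes from $H^*_G(X,F)$, which vanishes in large degrees by (\ref{Relative}). Hence $t^Mx=0$ for some $M\geq1$.

By Lemma \ref{FpToZ}, the graded pieces of the Leray filtration of $H^*_G(X)$ are the groups $H^r(G,H^s(X))$. Multiplication by $t^M$ induces on them the periodicity maps
$$H^r(G,H^s(X))\rightarrow H^{r+2M}(G,H^s(X)).$$
For $r=0$ the kernel is $\sigma H^s(X)$, which gives the first assertion. For $r\geq1$ these maps are bijective. Since $T^k$ is the part of filtration at least $1$, multiplication by $t^M$ is injective on $T^k$.
\end{proof}

\subsection{Proof of Theorem \ref{MainPrime}}\label{ProofPrime}

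Statement (i) follows from (\ref{AasImage}) and the next proposition.

\begin{prop}\label{Detect}
A descending class of $H^k(X)$ is a norm if and only if its restriction to $H^k(F,\F)$ is zero.
\end{prop}
\begin{proof}
The restriction of $\sigma x$ to $F$ is $p\,x_{|F}$, which proves one implication. Conversely, let $y\in H^k(X/G)$ vanish in $H^k(F,\F)$. Then $y_{|F}\in pH^k(F)$. So the pull-back of $y$ to $H^k_G(X)$ restricts to a multiple of $p$ in $H^k_G(F)$. Since $pt=0$, Lemma \ref{Key} shows that $\pi^*y$ is a norm.
\end{proof}

Let $\rho:H^k_G(X)\rightarrow Q^k$ be the restriction to $F$ followed by the projection given by (\ref{KunnethF}). By Lemma \ref{FpToZ}, we have $H^k_G(X)/T^k=H^k(X)^G$.

\begin{prop}\label{FourTerms}
The map $\rho$ is injective on $T^k$ and induces an exact sequence
$$0\longrightarrow A^k(X)\longrightarrow\frac{H^k(X)^G}{\sigma H^k(X)}\stackrel{\overline{\rho}}{\longrightarrow}\frac{Q^k}{\rho(T^k)}\longrightarrow\tors_pH^{k+1}(X/G)\longrightarrow0,$$
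where $\tors_p$ denotes the $p$-primary torsion.
\end{prop}
\begin{proof}
A class $x\in T^k$ vanishes in $H^k(F)$, so its restriction to $H^k_G(F)$ is $\rho(x)$. The injectivity then follows from Lemma \ref{Key}.

By (\ref{Relative}), the long exact sequences of the pairs $(X/G,F)$ and $(X_G,BG\times F)$ combine into a Mayer--Vietoris sequence
$$\cdots\rightarrow H^k(X/G)\rightarrow H^k_G(X)\oplus H^k(F)\rightarrow H^k_G(F)\rightarrow H^{k+1}(X/G)\rightarrow\cdots.$$
Cancelling the summand $H^k(F)$, we obtain the exact sequence
\begin{equation}\label{MV}
\cdots\rightarrow H^k(X/G)\rightarrow H^k_G(X)\stackrel{\rho}{\rightarrow}Q^k\stackrel{\partial}{\rightarrow}H^{k+1}(X/G)\rightarrow H^{k+1}_G(X)\stackrel{\rho}{\rightarrow}\cdots.
\end{equation}
Thus an invariant class descends if and only if it has a lift in $\Ker\rho$, that is, if and only if it maps to zero in $Q^k/\rho(T^k)$. As norms descend, $\overline{\rho}$ is well defined, and its kernel is $A^k(X)$ by (\ref{AasImage}).

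By (\ref{MV}), the cokernel of $\overline{\rho}$ is $\Image\partial$, which is killed by $p$. Conversely, let $y\in\tors_pH^{k+1}(X/G)$. Then $\pi^*y=0$ because $H^{k+1}(X)$ is $p$-torsion-free. So the image of $y$ in $H^{k+1}_G(X)$ lies in $T^{k+1}\cap\Ker\rho=0$, and $y\in\Image\partial$.
\end{proof}

The group $H^k(X)^G/\sigma H^k(X)\simeq H^2(G,H^k(X))$ has dimension $\ell_+^k(X)$. The group $T^k$ embeds in $Q^k$, so it is an $\F$-vector space, and Lemma \ref{FpToZ} gives
$$\dim T^k=\sum_{r\geq1}\dim H^r(G,H^{k-r}(X))=\sum_{i\geq1}\ell_+^{k-2i}(X)+\sum_{i\geq0}\ell_-^{k-2i-1}(X).$$
Taking dimensions in Proposition \ref{FourTerms} proves statement (ii). \qed

\subsection{Sharpness}

\begin{rmk}\label{Parity}
Suppose that $H^*(X)$ is concentrated in even degrees and has a homogeneous $\Z$-basis permuted by $G$. Then $E_2^{r,s}=0$ unless $r$ and $s$ are both even. So the integral spectral sequence degenerates and Theorem \ref{MainPrime} applies. In this case $\ell_-^k(X)=0$, and $\ell_+^k(X)$ is the number of fixed basis elements of degree $k$.
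\end{rmk}

Let $\xi_p$ be a primitive $p$-th root of unity. In the first two examples, a generator of $G$ acts on each factor of a product of lines $\Pj^1$ by $z\mapsto\xi_pz$.

\begin{ex}[The range is optimal]\label{ExRange}
Let $X=\Pj^m\times(\Pj^1)^c$, with the trivial action on $\Pj^m$. Remark \ref{Parity} applies, and $F$ consists of $2^c$ copies of $\Pj^m$. The pull-back of the point class by $X/G\rightarrow\Pj^m$ is non-zero in $H^{2m}(F,\F)$. Hence $\alpha_k(X)\geq1$ for $k=2m=\dim F$. If $p=2$ and $c\geq m+2$, all the hypotheses of \cite[Theorem 1.1]{M18} hold.
\end{ex}

\begin{ex}[The degeneration is needed]\label{ExDeg}
Let $Y=(\Pj^1)^n$ with $n\geq3$, and let $C\subset Y$ be the inverse image of a general complete intersection of $n-1$ very ample divisors of $Y/G$. By Bertini's theorems, $C$ is a smooth connected invariant curve which avoids the fixed points. The blow-up $X$ of $Y$ along $C$ is projective, has torsion-free cohomology, and has $2^n$ isolated fixed points.

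The action is free near the exceptional divisor $E$. So $E$ is the pull-back of a Cartier divisor of $X/G$, and its class descends. The class $e$ of a line in a fibre of $E\rightarrow C$ is invariant, so $\sigma x\cdot e=p\,(x\cdot e)$ for all $x\in H^2(X)$. Since $E\cdot e=-1$, the class of $E$ is not a norm, and $\alpha_2(X)\geq1$. For $p=2$, every hypothesis of \cite[Theorem 1.1]{M18} other than the degeneration holds, and $k=2$ lies in the range of that theorem.
\end{ex}

\begin{ex}[Low degrees]\label{ExLow}
Let $G$ act on $\Pj^3$ by $\diag(1,1,\xi_p,\xi_p)$. Let it act on $S^2\times S^4$ trivially on $S^2$, and on $S^4\subset\mathbb{C}^2\oplus\mathbb{R}$ through the scalar $\xi_p$ on $\mathbb{C}^2$. The two manifolds have isomorphic graded $\Z[G]$-modules of cohomology and the same fixed locus $S^2\sqcup S^2$, and Remark \ref{Parity} applies to both. As in Example \ref{ExRange}, $\alpha_2(S^2\times S^4)=1$. On the other hand, for any linearization of $\mathcal{O}_{\Pj^3}(d)$, the weights on the two fixed lines differ by $\pm d$. So its class descends only if $p$ divides $d$, and $\alpha_2(\Pj^3)=0$.
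\end{ex}

\section{Proof of Theorem \ref{MainGeneral}}\label{SectionGeneral}

Choose an equivariant triangulation of $X$ and put $W:=H^k(P\otimes_GC^*(X))$. The first two maps of (\ref{NormMap}) induce $\varphi:W\rightarrow H^k(X/G)$, and the inclusion of $P_0$ in $P$ induces $\iota:H^k(X)\rightarrow W$. By construction, $\varphi\circ\iota=\pi_*$. Since $\varphi$ is a rational isomorphism, it is injective on $W_f$. Hence there is an exact sequence
\begin{equation}\label{Split}
0\longrightarrow\Coker\left(\iota:H^k(X)\rightarrow W_f\right)\longrightarrow A^k(X)\longrightarrow\frac{H^k(X/G)}{\varphi(W)+\tors H^k(X/G)}\longrightarrow0.
\end{equation}
The next two lemmas identify its outer terms.

\begin{lemme}
The map $\theta$ induces an isomorphism from the right-hand term of (\ref{Split}) onto $R^k(X)$.
\end{lemme}
\begin{proof}
By (\ref{TateLoc}), we can view $\theta$ as the composition $H^k(X/G)\rightarrow H^k_G(X)\rightarrow\widehat{H}^k_G(X)$. The sequence
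$$W\rightarrow H^k_G(X)\rightarrow\widehat{H}^k_G(X)$$
is exact by the definition of Tate cohomology. In particular $\theta\circ\varphi=0$, so the induced map is well defined and surjective.

Suppose that $\theta(y)=\theta(y')$ with $y'$ a torsion class. By exactness, there is $w\in W$ such that $y-y'-\varphi(w)$ vanishes in $H^k_G(X)$. As $H^k(X/G)\rightarrow H^k_G(X)$ is a rational isomorphism, $y-y'-\varphi(w)$ is a torsion class. This proves the injectivity.
\end{proof}

\begin{lemme}
The left-hand term of (\ref{Split}) is isomorphic to $\Hom(O^{N-k}(X),\Q/\Z)$.
\end{lemme}
\begin{proof}
Put $j=N-k$. The fundamental cycle of $X$ and the ordering of the vertices are invariant under $G$. So the cap product with the fundamental cycle is a $G$-equivariant quasi-isomorphism $C^*(X)\rightarrow C_{N-*}(X)$. Applying $P\otimes_G-$, we obtain $W\simeq H_j(X_G)$. Under this isomorphism, $\iota$ becomes the map $H_j(X)\rightarrow H_j(X_G)$ induced by the inclusion of a fibre.

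Let $L=H_j(X_G)_f$, and let $L'\subset L$ be the image of $H_j(X)$. We have to compute $L/L'$. The map $H_j(X)_G\rightarrow H_j(X_G)$ is a rational isomorphism. Hence $L'$ has finite index in $L$ and is isomorphic to $(H_j(X)_G)_f$. By the universal coefficient theorem, the dual lattices are
$$L^\vee=H^j_G(X)_f,\qquad (L')^\vee=\Hom(H_j(X),\Z)^G=H^j_f(X)^G,$$
and $L^\vee\rightarrow(L')^\vee$ is the restriction to the fibre. Thus $(L')^\vee/L^\vee=O^j(X)$. The lemma follows because the natural pairing $L/L'\times(L')^\vee/L^\vee\rightarrow\Q/\Z$ is perfect.
\end{proof}

This establishes the exact sequence of Theorem \ref{MainGeneral}. Statement (i) holds because $\theta$ factors through $H^k(\Sigma/G)$, which is zero for $k>\dim\Sigma$.

If $G$ has prime order $p$, then $\theta$ is the restriction to $H^k(F,\F)$ by (\ref{KunnethF}). This restriction factors through $H^k(X)$. When $H^k(X)$ is $p$-torsion-free, $\theta$ therefore kills the torsion of $H^k(X/G)$, and (ii) follows. \qed

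\section{Examples of applications}\label{Applications}
\subsection{Simply connected manifolds}

\begin{cor}
In the setting of Theorem \ref{MainGeneral}, assume that $X$ is simply connected and that $\dim\Sigma<N-2$. Then $A^{N-2}(X)$ is dual to the image of the differential $d_3:H^2(X)^G\rightarrow H^3(G,\Z)$. It vanishes if $G$ is cyclic, of any order, or if $G$ has a fixed point.
\end{cor}
\begin{proof}
We have $H^1(X)=0$ and $H^2(X)$ is torsion-free, so the spectral sequence gives $O^2(X)\simeq\Image d_3$. We apply Theorem \ref{MainGeneral} (i). If $G$ is cyclic, then $H^3(G,\Z)=0$. If $G$ has a fixed point, then $X_G\rightarrow BG$ has a section, so $d_3=0$.
\end{proof}

For complex surfaces, this extends the corollary of \cite[Section 7.1]{M18} to arbitrary finite groups whose non-free locus is finite.

\subsection{A filtration of the Hilbert scheme of points on a K3 surface}

From now on, $S$ and $G$ are as in Theorem \ref{MainHilb}. By Nikulin \cite{Nikulin}, we have $p\in\{2,3,5,7\}$, and $G$ has $\eta=24/(p+1)\geq3$ fixed points $s_0,\dots,s_{\eta-1}$ on $S$. Around each of them, $G$ is generated by $\diag(\xi_p,\xi_p^{-1})$ in suitable coordinates $(x,y)$.

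\begin{lemme}\label{K3module}
As a $\Z[G]$-module, $H^2(S)\simeq\Z^{\eta-2}\oplus\Z[G]^{\eta}$.
\end{lemme}
\begin{proof}
The spectral sequence over $\F$ degenerates for a simply connected compact surface with a fixed point \cite[Proposition 4.5]{BNS}. Since $H^5(S/G)=H^6(S/G)=0$, Theorem \ref{MainPrime} (ii) with $k=4$ and $k=5$ gives $\ell_+^2(S)=\eta-2$ and $\ell_-^2(S)=0$. As $\Z[\xi_p]$ is principal, $H^2(S)$ is a direct sum of copies of $\Z$, $\Z[\xi_p]$ and $\Z[G]$ \cite[Theorem 74.3]{CR}. The first two multiplicities are $\ell_+^2(S)$ and $\ell_-^2(S)$, and the third is $(24-\eta)/p=\eta$.
\end{proof}

We fix a basis $e_1,\dots,e_{22}$ of $H^2(S)$ permuted by $G$, and we identify the homology and the cohomology of $S^{[n]}$ by Poincar\'e duality. Let $\fa_{-i}(\gamma)$ be the creation operators of Nakajima \cite{Nakajima}. For a partition $\lambda=(1^{r_1}2^{r_2}\cdots)$, put $\fa_{-\lambda}(\gamma)=\prod_i\fa_{-i}(\gamma)^{r_i}$ and $\mathfrak{z}_\lambda=\prod_ii^{r_i}r_i!$. Let $\mathfrak{m}_\lambda(\gamma)$ be the operator obtained from the monomial symmetric function $m_\lambda$ by substituting $\fa_{-i}(\gamma)$ for the $i$-th power sum.

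The group $H^*(S^{[n]})$ is torsion-free by Markman \cite{Markman}. By Qin--Wang \cite{QW} and Li--Qin \cite{LQ}, it has a $\Z$-basis formed by the classes
$$b(\lambda,\mu,\nu)=\frac{1}{\mathfrak{z}_\lambda}\,\fa_{-\lambda}(1)\,\fa_{-\mu}(\pt)\,\mathfrak{m}_{\nu^1}(e_1)\cdots\mathfrak{m}_{\nu^{22}}(e_{22})|0\rangle,\qquad|\lambda|+|\mu|+|\nu|=n.$$
Here $\lambda$ and $\mu$ are partitions, $\nu=(\nu^1,\dots,\nu^{22})$ is a family of partitions, and $|\nu|=\sum_i|\nu^i|$. A part $m$ of $\lambda$, $\mu$ or $\nu^i$ contributes respectively $2m-2$, $2m+2$ or $2m$ to the cohomological degree.

For $s\in S$, let $D_m(s)\subset S^{[n]}$ be the closed set of subschemes of length at least $m$ at $s$. Let $\Pi_m(s)\subset S^{[m]}$ be the punctual Hilbert scheme at $s$. For $m\geq1$, it is irreducible of complex dimension $m-1$ \cite{Briancon}. It has a paving by affine cells indexed by the partitions of $m$, each stable under the torus acting on local coordinates \cite{ES}. When $s$ is a fixed point, these cells are thus stable under $G$.

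We use four standard properties of the operators.
\begin{itemize}
\item[(a)] $G$ permutes the classes $b(\lambda,\mu,\nu)$, by permuting the $\nu^i$.
\item[(b)] The intersection number of $b(\lambda,\mu,\nu)$ and $b(\lambda',\mu',\nu')$ is zero unless $\lambda=\mu'$ and $\mu=\lambda'$.
\item[(c)] For every $s\in S$, the class $b(\lambda,\mu,\nu)$ comes from $H_*(D_{|\mu|}(s))$.
\item[(d)] Let $B$ be a small closed ball around $s$ and let $u\in H_*((S\smallsetminus B)^{[l]})$. Then $\fa_{-\mu}(\pt)u$ is the image of $u\times w$, for some $w\in H_*(\Pi_{|\mu|}(s))$, under the union map $(S\smallsetminus B)^{[l]}\times\Pi_{|\mu|}(s)\rightarrow S^{[l+|\mu|]}$.
\end{itemize}
Property (a) is the naturality of the operators, and (b) follows from the Heisenberg relations. For (c), recall that $\fa_{-i}(\gamma)$ is defined by the correspondence of nested subschemes which differ at a single point. Representing $\gamma=\pt$ by $s$ forces this point to be $s$. For (d), observe that along the subschemes concerned, this correspondence is the product of the diagonal of $(S\smallsetminus B)^{[l]}$ with the same correspondence for the interior of $B$.

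Let $I_m\subset H^*(S^{[n]})$ be the span of the classes $b(\lambda,\mu,\nu)$ with $|\mu|\geq m$, and set $U_m:=S^{[n]}\smallsetminus D_{m+1}(s_0)$. We obtain a filtration by invariant open subsets
$$(S\smallsetminus s_0)^{[n]}=U_0\subset U_1\subset\cdots\subset U_n=S^{[n]}.$$

\begin{lemme}\label{CohomU}
For $0\leq m\leq n$, the restriction $H^*(S^{[n]})\rightarrow H^*(U_m)$ is surjective with kernel $I_{m+1}$.
\end{lemme}
\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Write $D_l=D_l(s_0)$. For $1\leq l\leq n$, we have
$$D_l\smallsetminus D_{l+1}\simeq(S\smallsetminus s_0)^{[n-l]}\times\Pi_l(s_0).$$
By induction and Poincar\'e duality, the Borel--Moore homology of the first factor is free and concentrated in even degrees. Its rank is the number of pairs $(\lambda,\nu)$ with $|\lambda|+|\nu|=n-l$. Hence the Borel--Moore homology of the product is free, even, and of rank $\rk(I_l/I_{l+1})$. The long exact sequences of the closed subsets $D_{l+1}\subset D_l$ then show that $H_*(D_{m+1})$ is free of rank $\rk I_{m+1}$.

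By (c), the image of $H_*(D_{m+1})\rightarrow H^*(S^{[n]})$ contains $I_{m+1}$, which is a direct summand of that same rank. So this map is injective with image $I_{m+1}$. The long exact sequence of the pair $(S^{[n]},U_m)$ gives the result.
\end{proof}

By (a) and Remark \ref{Parity}, Theorem \ref{MainPrime} and Proposition \ref{Detect} apply to every $U_m$. Moreover, dualizing Lemma \ref{CohomU} shows that $H_*(U_0)$ embeds in $H_*(S^{[n]})$ with image $I_1^\bot$. By (b), the classes $b(\emptyset,\mu,\nu)$ lie in $I_1^\bot$, and they span a direct summand of the same rank. Therefore
\begin{equation}\label{HomU0}
H_*\left((S\smallsetminus s_0)^{[n]}\right)=\bigoplus_{|\mu|+|\nu|=n}\Z\,b(\emptyset,\mu,\nu).
\end{equation}

\begin{lemme}\label{Vanish}
For $1\leq m\leq n$, every class of $I_m$ restricts to zero in $H^*(U_m^G,\F)$, where $U_m^G$ is the fixed locus in $U_m$.
\end{lemme}
\begin{proof}
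Since the coefficients form a field, it is enough to prove the vanishing on each compact subset $K\subset U_m^G$. For a closed invariant ball $B$ around $s_0$, the subschemes having length at least $m+1$ in $B$ form a closed subset of $S^{[n]}$. As $B$ shrinks, these subsets decrease to $D_{m+1}(s_0)$, which does not meet $K$. So, for $B$ small enough, every subscheme in $K$ has length at most $m$ in $B$.

Choose a non-fixed point $s\in B$. An invariant subscheme of length at least $m$ at $s$ has length at least $pm>m$ in $B$. Hence $K$ is disjoint from $D_m(s)$. By (c), the classes of $I_m$ vanish on the complement of $D_m(s)$.
\end{proof}

\subsection{Transfer classes}

We say that a homology class is a \emph{transfer class} if it is represented by a singular cycle of the form $\sigma c$, where the chain $c$ need not be a cycle.

\begin{lemme}\label{Transfer}
Let $Y$ be a finite $G$-space with torsion-free homology, and let $u\in H_j(Y)^G$. Then $u$ is a transfer class if and only if $\langle x,u\rangle\in p\Z$ for every descending class $x\in H^j(Y)$.
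\end{lemme}
\begin{proof}
An invariant cocycle $x$ satisfies $x(\sigma c)=p\,x(c)$, which proves one implication. Conversely, the condition says that the image $\overline{u}$ of $u$ in $H_j(Y/G)$ is equal to $pv$ modulo torsion, for some $v\in H_j(Y/G)$. Let $\tau:H_j(Y/G)\rightarrow H_j(Y)$ be induced by $\sigma:C_*(Y)_G\rightarrow C_*(Y)$. Since $H_j(Y)$ is torsion-free, we have $pu=\sigma u=\tau(\overline{u})=p\,\tau(v)$. Hence $u=\tau(v)$, which is a transfer class.
\end{proof}

\begin{lemme}\label{TwoCycles}
Let $l\geq1$ and $Y=(S\smallsetminus s_0)^{[l]}$.
\begin{itemize}
\item[(i)] Every element of $H_{2l}(Y)^G$ is a transfer class.
\item[(ii)] If $l\geq2$, then $[\Pi_l(s_1)]\in H_{2l-2}(Y)$ is a transfer class.
\end{itemize}
\end{lemme}
\begin{proof}
(i) We stratify the complex manifold $Y^G$ according to the supports and the local lengths of the subschemes. A piece of length $r\geq1$ at a fixed point depends on at most $r-1$ complex parameters. A free orbit of punctual pieces of length $r$ has total length $pr$ and depends on $r+1\leq pr$ parameters, with equality only if $p=2$ and $r=1$. Hence $Y^G$ has complex dimension at most $l$.

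A component of complex dimension $l$ can exist only for $p=2$, and it is then the closure in $Y$ of the locus of reduced unions of free orbits. This component is not compact, since one of the orbits can tend to $s_0$. It follows that $H^{2l}(Y^G,\F)=0$. By Proposition \ref{Detect}, every descending class of degree $2l$ is a norm $\sigma x$. For $u$ invariant we have $\langle\sigma x,u\rangle=p\langle x,u\rangle$, and Lemma \ref{Transfer} applies.

(ii) The variety $\Pi_l(s_1)$ contains the ideals $(x^l,y-ax^i)$ for $a\in\mathbb{C}$ and $1\leq i\leq l-1$. A generator of $G$ multiplies $a$ by $\xi_p^{\pm(i+1)}$. So $G$ acts non-trivially on this irreducible variety unless $p=l=2$. It then permutes freely the top-dimensional simplices of an equivariant triangulation, preserving their complex orientations, and the fundamental cycle has the form $\sigma c$.

Suppose now that $p=l=2$, so that $\eta=8$. By Lemma \ref{CohomU}, we have $H^2(Y)=H^2(S^{[2]})=H^2(S)\oplus\Z\delta$, where $\delta=c_1(\mathcal{O}_S^{[2]})$. Let $\gamma+d\delta$ be a descending class. The class $\gamma$ is invariant, so it lifts to $H^2_G(S)$ and is the first Chern class of a topological $G$-line bundle $\mathcal{L}$ on $S$. Let $w_i=\pm1$ be the action of the involution on the fibre of $\mathcal{L}$ at $s_i$.

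The bundle $\mathcal{L}\boxtimes\mathcal{L}$ defines a $G$-line bundle on the symmetric square of $S$. Let $\mathcal{M}$ be its pull-back to $Y$, tensored with $(\det\mathcal{O}_S^{[2]})^{d}$. Then $c_1(\mathcal{M})=\gamma+d\delta$. The involution acts on $\mathcal{M}$ by $w_iw_j$ at the reduced subscheme $\{s_i,s_j\}$, and by $(-1)^d$ along $\Pi_2(s_1)$.

Since $Y$ is connected and $H^1(Y)=0$, the kernel of $H^2_G(Y)\rightarrow H^2(Y)$ is $H^2(G,\Z)$. So $\mathcal{M}$ differs from the pull-back of a line bundle on $Y/G$ only by a character of $G$, and all the above signs are equal. Consequently
$$(-1)^{3d}=(w_1w_2)(w_2w_3)(w_1w_3)=1,$$
and $d$ is even. The class $\gamma$ has degree zero on $\Pi_2(s_1)$, because this curve is contracted in the symmetric square. So $\gamma+d\delta$ has even degree on it, and Lemma \ref{Transfer} applies.
\end{proof}

\subsection{Proof of Theorem \ref{MainHilb}}

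Let $k\geq1$ and let $x\in H^k(X)$ be a descending class. We show by induction on $m$ that the restriction of $x$ to $U_m$ is a norm.

\subsubsection*{Case $m=0$}
The basis (\ref{HomU0}) of $H_k(U_0)$ is permuted by $G$, and so is the dual basis of $H^k(U_0)$. An invariant vector of a permutation module is a norm exactly when its coordinates on the fixed basis elements are divisible by $p$. So we must prove that $\langle x,b\rangle\in p\Z$ for every invariant class $b=b(\emptyset,\mu,\nu)$ of homological degree $k$.

We write $b=\fa_{-\mu'}(\pt)u$ with $u\in H_*((S\smallsetminus s_0)^{[l]})$, as follows.
\begin{itemize}
\item If $|\nu|>0$, we take $l=|\nu|$, $\mu'=\mu$ and $u=b(\emptyset,\emptyset,\nu)$. By (\ref{HomU0}), this is an invariant class of degree $2l$ on $(S\smallsetminus s_0)^{[l]}$.
\item If $|\nu|=0$, then $\mu$ has a part $l\geq2$, because $k>0$. We obtain $\mu'$ by deleting this part, and we take $u=\fa_{-l}(\pt)|0\rangle=\pm[\Pi_l(s_1)]$.
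\end{itemize}
In both cases, Lemma \ref{TwoCycles} represents $u$ by a cycle $\sigma c$ in $(S\smallsetminus s_0)^{[l]}$. The chain $c$ has compact support, so it lies in $(S\smallsetminus B)^{[l]}$ for a small closed invariant ball $B$ around $s_0$.

By (d), the class $b$ is the image in $X$ of $[\sigma c]\times w$ for some $w\in H_*(\Pi_{n-l}(s_0))$. The class $w$ is a combination of fundamental classes of closures of $G$-stable affine cells, so it is represented by an invariant cycle $c'$. Then $\sigma c\times c'=\sigma(c\times c')$, and the union map is equivariant. Hence $b$ is a transfer class in $X$, and $\langle x,b\rangle\in p\Z$ by Lemma \ref{Transfer}.

\subsubsection*{Case $1\leq m\leq n$}
Assume that the restriction of $x$ to $U_{m-1}$ is a norm. By Lemma \ref{CohomU}, we can write $x=\sigma x'+x''$ with $x'\in H^k(X)$ and $x''\in I_m$. The class $x''$ descends, and so does its restriction to $U_m$. By Lemma \ref{Vanish}, it vanishes in $H^k(U_m^G,\F)$. Proposition \ref{Detect}, applied to $U_m$, shows that $x''$ restricts to a norm on $U_m$. The same then holds for $x$.

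\subsubsection*{Conclusion}
For $m=n$, we find that $x$ is a norm. So $\alpha_k(X)=0$ for all $k\geq1$, by (\ref{AasImage}).

As $H^*(X)$ is torsion-free and even, the relation $\pi_*\pi^*=p$ shows that the torsion of $H^*(X/G)$ and its odd part are killed by $p$. In particular $H^1(X/G)=0$, since this group is torsion-free. We now apply Theorem \ref{MainPrime} (ii), in which all the $\ell_-^j(X)$ are zero. Taking $k$ odd and large gives $h^j(F)=0$ for all odd $j$, and hence $h^{2i}(F)=b_{2i}(F)$. Taking any odd $k$ then shows that the even cohomology of $X/G$ is torsion-free, which proves (i). Taking $k=2j\geq2$ proves (ii).

Finally, $\ell_+^{2i}(X)$ counts the fixed classes $b(\lambda,\mu,\nu)$ of degree $2i$. By Lemma \ref{K3module}, such a class is given by $\lambda$, $\mu$, one partition for each of the $\eta-2$ fixed vectors of the basis of $H^2(S)$, and one partition, repeated $p$ times, for each of its $\eta$ free orbits. This is formula (\ref{Generating}). \qed

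\begin{ex}
Let $p=2$ and $n=3$. The fixed locus consists of $8$ K3 surfaces and $64$ points \cite{KMO}, so $(b_0,b_2,b_4)(F)=(72,176,8)$. By (\ref{Generating}), the integers $\ell_+^{2i}(X)$ are $1,7,43,154,43,7,1$. Hence the groups $H^3,H^5,H^7,H^9,H^{11}$ of $S^{[3]}/G$ are $\mathbb{F}_2$-vector spaces of dimensions $64,197,51,8,1$.
\end{ex}

\subsection{Beauville--Bogomolov forms}

As in \cite{M18}, the Beauville--Bogomolov form of the quotient is normalized to be integral and indivisible, and $L(p)$ denotes the lattice $L$ with its form multiplied by $p$.

\begin{cor}\label{BB}
For all $n\geq2$, the Beauville--Bogomolov lattice of $S^{[n]}/G$ is
$$\left(H^2(S)^G\right)^\vee(p)\oplus\left(-2p(n-1)\right),$$
and its Fujiki constant is $p^{n-1}\frac{(2n)!}{n!\,2^n}$.
\end{cor}
\begin{proof}
By \cite{Beauville}, the Beauville--Bogomolov form $q_X$ of $X=S^{[n]}$ gives an orthogonal decomposition $H^2(X)=H^2(S)\oplus\Z\delta$, with $\delta$ invariant of square $-2(n-1)$. The Fujiki constant of $X$ is $c_X=\frac{(2n)!}{n!\,2^n}$. By Theorem \ref{MainHilb}, $\pi^*$ identifies $H^2(X/G)$ with $\sigma H^2(S)\oplus\Z p\delta$.

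For $a,a'\in H^2(S)$, we have $\frac1p\,\sigma a\cdot\sigma a'=\sigma a\cdot a'$, so $\frac1pq_X$ is integral on this lattice. If $a$ is a non-fixed basis vector, then $\sigma a$ is primitive and $\sigma a\cdot a'=1$ for some $a'$. So $\frac1pq_X$ is also indivisible. Moreover, $\frac1p\sigma$ is the orthogonal projection onto $H^2(S)^G\otimes\Q$, and it maps the unimodular lattice $H^2(S)$ onto $(H^2(S)^G)^\vee$. This gives the stated lattice. Finally, for $y\in H^2(X/G)$,
$$\int_{X/G}y^{2n}=\frac1p\int_X(\pi^*y)^{2n}=p^{n-1}c_X\left(\tfrac1p\,q_X(\pi^*y)\right)^n,$$
which is the Fujiki formula for $X/G$.
\end{proof}

For $n=2$ and $p=3$ we recover \cite[Theorem 1.3]{M18}, and for $n<p$ with $p=5,7$ we recover \cite[Theorems 1.2 and 1.3]{M22}.

\begin{rmk}
The equivariant diffeomorphism type of a pair $(X,G)$ is invariant under deformation. So Theorem \ref{MainHilb} and Corollary \ref{BB} hold for every manifold of $K3^{[n]}$-type with a group that deforms to a natural symplectic group of prime order. Other symplectic automorphisms, such as those of order $11$, fall under Theorem \ref{MainGeneral} but are not covered by Theorem \ref{MainHilb}.
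\end{rmk}

\end{document}
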